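\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{statement}{Statement of Assimos and Jost}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Jordan Angles and a Partial Bernstein Theorem\\ in Codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assimos and Jost state that an entire graph of codimension 2 with parallel mean curvature and bounded slope is a plane. \emph{We do not prove this statement in full.} We show that their argument has a gap: it needs the planes of bounded slope to contain no non-constant harmonic image of a compact manifold, but the planes of slope 2 contain a closed geodesic. We then give a short proof, in every dimension, under an additional hypothesis on the singular values $\lambda_1\ge\lambda_2$ of the differential. One sufficient hypothesis is $\lambda_1\lambda_2^2\le\frac12$, which allows $\lambda_1\lambda_2$ to be arbitrarily large. Another covers the known range of slopes bounded by a constant less than 3. The proof uses one test function and the monotonicity formula.
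\end{abstract}

\noindent\textbf{Keywords:} Bernstein theorem, minimal graph, Gauss map, Jordan angles, subharmonic function.

\tableofcontents

\section{Introduction}

By Bernstein's theorem, a minimal graph over the whole plane in $\R^3$ is flat. The same holds for minimal hypersurfaces that are graphs over $\R^p$ when $p\le7$ \cite{Si}, and it fails when $p\ge8$ \cite{BDG}. Moser \cite{Mo} showed that a bound on the gradient restores the conclusion for every $p$.

In higher codimension, a gradient bound still suffices for $p=2$ \cite{CO} and $p=3$ \cite{Ba,FC}. For $p=4$ and codimension 3, Lawson and Osserman \cite{LO} found a non-flat minimal cone that is a Lipschitz graph. This leaves codimension 2 with $p\ge4$.

For a smooth map $f:\R^p\to\R^2$, let $\lambda_1\ge\lambda_2\ge0$ be the singular values of $Df$. The \emph{slope} of its graph is
\[
\Delta_f=\det\big(I+Df^{T}Df\big)^{1/2}=\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)} .
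\]
The main theorem of \cite{AJ} reads as follows.

\begin{statement}
If the graph of a smooth map $f:\R^p\to\R^2$ has parallel mean curvature and $\Delta_f\le\beta_0<\infty$, then $f$ is affine.
\end{statement}

Work on such questions in arbitrary dimension starts from the harmonicity of the Gauss map \cite{RV}. It has proceeded in the following stages.
\begin{enumerate}
\item Hildebrandt, Jost and Widman \cite{HJW} composed the Gauss map with a convex function on a ball in the Grassmannian. Jost and Xin \cite{JX} enlarged the region and reached $\beta_0<2$. Wang \cite{Wa} treated bounded slope with $\sup\lambda_1\lambda_2<1$.
\item The differential of a Gauss map is a symmetric tensor, so convexity is more than one needs. Jost, Xin and Yang used this to reach $\beta_0<3$ \cite{JXY1}, and later $\beta_0=3$ \cite{JXY2}. Ding, Jost and Xin \cite{DJX} treated $\sup\lambda_1\lambda_2<\sqrt2$, and slightly weakened this condition for bounded slope. These results hold in any codimension.
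\item Assimos and Jost \cite{AJ} argue for arbitrary $\beta_0$ in codimension 2. They assert that a region containing all planes of slope at most $\beta_0$ admits no non-constant harmonic map from a compact manifold. Proposition~\ref{geodesic} below shows that this is false for every $\beta_0\ge2$.
\end{enumerate}
Proposition~\ref{geodesic} does not disprove the statement of Assimos and Jost. However, we know of no other proof of it, and we have not been able to prove or disprove it. What we prove is the following weaker result.

\begin{thm}\label{main}
Let $f:\R^p\to\R^2$ be smooth. Suppose that its graph has parallel mean curvature and that $\Delta_f\le\beta_0<\infty$. Suppose in addition that one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda_1\lambda_2^2\le\frac12$ on $\R^p$;
\item[(ii)] $\displaystyle\sup_{\R^p}\frac{\lambda_1^2\lambda_2^2}{1+\min\{1,\lambda_2^2\}}<2$.
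\end{enumerate}
Then $f$ is affine.
\end{thm}

As far as we know, case (i) is new. It allows $\lambda_1=t^2/2$ and $\lambda_2=1/t$ for large $t$, where $\lambda_1\lambda_2=t/2$. Its proof uses the sum of the cosines of the two Jordan angles instead of their product. A related regularity theorem, for graphs close to one of codimension 1, is due to Dimler \cite{Di}.

Case (ii) contains the ranges $\beta_0<3$ and $\lambda_1\lambda_2\le\sqrt2$. Its algebra is essentially the codimension 2 case of \cite[Section 3]{JXY1}, and we claim only a shorter proof.

Both cases rest on Proposition~\ref{flat}. Its proof needs no dimension reduction, no Allard regularity and no Harnack inequality.

\section{Preliminaries}

Let $M\subset\R^p\times\R^2$ be the graph of $f$, with $\Delta_f\le\beta_0$. Adding dummy variables changes neither the hypotheses nor the conclusion of Theorem~\ref{main}. So does not a translation. We therefore assume throughout that
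\[
p\ge3\qquad\text{and}\qquad f(0)=0 .
\]
We write $X=F(x)=(x,f(x))$ for the position vector, $A$ for the second fundamental form, $H=\tr A$ for the mean curvature vector, and $\Delta_M$ for the Laplacian of $M$. The balls of radius $R$ about the origin are $B_R\subset\R^p$ and $\B_R\subset\R^{p+2}$, and $\omega_p$ is the volume of $B_1$. Since $1+\lambda_1^2\le\beta_0^2$,
\begin{equation}\label{growth}
|x|\le|F(x)|\le\beta_0|x|,\qquad \vol(M\cap\B_R)\le\beta_0\,\omega_pR^p .
\end{equation}

\begin{defn}[Jordan angles]
The Jordan angles of $M$ at a point are $\theta_\alpha=\arctan\lambda_\alpha$, $\alpha=1,2$. We put $c_\alpha=\cos\theta_\alpha$ and $s_\alpha=\sin\theta_\alpha$. Thus $s_2\le s_1$ and $\beta_0^{-1}\le c_1\le c_2$.
\end{defn}

The first lemma is due to Salavessa \cite{Sa}. We include the short proof.

\begin{lemma}\label{minimal}
An entire graph with parallel mean curvature is minimal.
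\end{lemma}

\begin{proof}
As $H$ is parallel, $|H|$ is constant and $dH=-S$, where the shape operator $S:TM\to TM$ in the direction $H$ has trace $|H|^2$. Let $\pi:\R^{p+2}\to\R^p$ be the projection and put $\xi=\pi\circ H\circ F$. Then $D\xi=-(dF)^{-1}S\,dF$, so $\operatorname{div}\xi=-|H|^2$. Also $|\xi|\le|H|$. The divergence theorem on $B_R$ gives $|H|^2\le p|H|/R$ for every $R>0$. Hence $H=0$.
\end{proof}

From now on $M$ is minimal. We use the monotonicity formula \cite[\S17]{Sim} in the following form. For a smooth, properly embedded minimal $p$-submanifold without boundary that passes through the origin,
\begin{equation}\label{mono}
R^{-p}\vol(M\cap\B_R)=\omega_p+\int_{M\cap\B_R}\frac{|X^\perp|^2}{|X|^{p+2}}\qquad\text{for all }R>0 .
\end{equation}

\section{Subharmonic Functions on Entire Graphs}

The next result takes the place of the maximum principle on the non-compact manifold $M$. The idea of deriving energy decay from a bounded subharmonic function comes from the regularity theory of harmonic maps; see \cite{HJW,JXY1}. The use of the monotonicity formula at infinity goes back to Fleming \cite{Fl}.

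\begin{prop}\label{flat}
Let $M$ be an entire minimal graph of bounded slope. If there is a bounded smooth function $u\ge0$ on $M$ with $\Delta_Mu\ge|A|^2$, then $f$ is affine.
\end{prop}

\begin{proof}
\emph{Step 1: a weighted curvature bound.} Let $\varphi=(1+|X|^2)^{1-p/2}$. From $\Delta_M|X|^2=2p$ we get
\[
\Delta_M\varphi=-p(p-2)\,\frac{1+|X^\perp|^2}{(1+|X|^2)^{1+p/2}}\le0 .
\]
Fix $\chi\in C_c^\infty(\B_2)$ with $\chi\ge0$ and $\chi=1$ on $\B_1$. For $R\ge1$ put $\varphi_R=\varphi\,\chi(X/R)$. Then $\Delta_M\varphi_R\le0$ in $\B_R$.

Since $M$ is minimal, $\Delta_M\varphi_R$ is the trace over $TM$ of the Euclidean Hessian of $\varphi_R$. Hence $|\Delta_M\varphi_R|\le CR^{-p}$ in $\B_{2R}\setminus\B_R$. By \eqref{growth},
\[
\int_M\varphi_R|A|^2\le\int_Mu\,\Delta_M\varphi_R\le CR^{-p}\vol(M\cap\B_{2R})\sup u\le C',
\]
with $C'$ independent of $R$. Therefore $\int_M\varphi|A|^2<\infty$.

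\emph{Step 2: the density at infinity.} The vector $A(\partial_iF,\partial_jF)$ is the normal part of the vertical vector $(0,\partial_i\partial_jf)$. Its length is at least $c_1|\partial_i\partial_jf|$, so $|D^2f|\le C|A|$. With \eqref{growth}, Step~1 gives
\[
\int_{\R^p}(1+|x|^2)^{1-p/2}\,|D^2f|^2\,dx<\infty .
\]
Put $f_R(x)=f(Rx)/R$. As $p\ge3$, dominated convergence yields
\[
\int_{B_1}|D^2f_R|^2=R^{2-p}\int_{B_R}|D^2f|^2\longrightarrow0\qquad(R\to\infty).
\]
The maps $f_R$ are uniformly Lipschitz and vanish at $0$. By the Poincar\'e inequality and the Arzel\`a--Ascoli theorem, there are $R_j\to\infty$ and a linear map $L$ such that $f_{R_j}\to L$ uniformly and $Df_{R_j}\to L$ almost everywhere on $B_1$. By dominated convergence again,
\[
R_j^{-p}\vol(M\cap\B_{R_j})=\int_{\{|x|^2+|f_{R_j}|^2<1\}}\Delta_{f_{R_j}}\,dx
\longrightarrow\int_{\{|x|^2+|Lx|^2<1\}}\Delta_L\,dx=\omega_p .
\]

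\emph{Step 3: conclusion.} Now \eqref{mono} forces $X^\perp=0$ on $M$, that is, $f(x)=Df(x)\,x$. So $f$ is positively homogeneous of degree one. Being differentiable at $0$, it is linear.
\end{proof}

\section{The Geometry of Planes of Bounded Slope}

\subsection{A closed geodesic}

Let $G^+_{p,p+2}\subset\Lambda^p\R^{p+2}$ be the Grassmannian of oriented $p$-planes. In \cite{AJ}, a region of $G^+_{p,p+2}$ is said to have \emph{property $(\star)$} if every harmonic map from a compact manifold into it is constant. The proof in \cite[Section 5.2]{AJ} requires this property for a region containing all planes of slope at most $\beta_0$.

\begin{prop}\label{geodesic}
For $p\ge2$, the graphs of linear maps $\R^p\to\R^2$ of slope $2$ contain a non-constant closed geodesic of $G^+_{p,p+2}$. Consequently, no region containing these planes has property $(\star)$.
\end{prop}

\begin{proof}
Identify the $(x^1,x^2)$-plane and the target $\R^2$ with $\C$. In $\C\times\C$ put
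\[
a(t)=\tfrac1{\sqrt2}\big(e^{-it},e^{it}\big),\qquad n(t)=a'(t).
\]
The four vectors $a,ia,n,in$ are orthonormal over $\R$, and $n'=-a$. Let $E=\partial_3\wedge\dots\wedge\partial_p$ and $\gamma=a\wedge ia\wedge E$. The curve $\gamma$ is periodic, and
\[
\gamma''=-2\gamma+2\,n\wedge in\wedge E .
\]
The tangent space of the Grassmannian at $\gamma$ is spanned by the $p$-vectors obtained by replacing exactly one factor of $\gamma$ with $n$ or $in$. Both terms of $\gamma''$ are orthogonal to all of these. So $\gamma$ is a closed geodesic of speed $\sqrt2$, and hence a non-constant harmonic map from a circle.

Finally, $\gamma(t)$ is the graph of $x\mapsto e^{2it}(x^1+ix^2)$. This map has $\lambda_1=\lambda_2=1$ and slope $2$.
\end{proof}

\subsection{Two functions of the Jordan angles}

We consider the functions
\[
w=c_1c_2=\Delta_f^{-1}\qquad\text{and}\qquad\rho=c_1+c_2
\]
on $M$. Both take values in $(0,2]$.

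Fix a point of $M$. By the singular value decomposition there are orthonormal bases $a_1,\dots,a_p$ of $\R^p$ and $\varepsilon_1,\varepsilon_2$ of $\R^2$ with $Df\,a_\alpha=\lambda_\alpha\varepsilon_\alpha$ for $\alpha=1,2$ and $Df\,a_k=0$ for $k\ge3$. The vectors
\[
e_\alpha=c_\alpha a_\alpha+s_\alpha\varepsilon_\alpha,\qquad e_k=a_k\ \ (k\ge3),\qquad
\nu_\alpha=-s_\alpha a_\alpha+c_\alpha\varepsilon_\alpha
\]
form orthonormal tangent and normal frames at this point. Put
\[
h_{\alpha jk}=\langle A(e_j,e_k),\nu_\alpha\rangle .
\]
Then $h=(h_1,h_2)$ is a pair of symmetric $p\times p$ matrices, and $|h|^2=|h_1|^2+|h_2|^2=|A|^2$. The formula for $\Delta_Mw$ below is that of \cite[Lemma 1.1]{FC} and \cite[Proposition 2.1]{Wa}.

\begin{lemma}\label{formulas}
The functions $w$ and $\rho$ are smooth. At the chosen point,
\begin{align}
\nabla_k\rho&=-(s_1h_{11k}+s_2h_{22k}),\label{drho}\\
-\Delta_M\rho&=c_1|h_1|^2+c_2|h_2|^2-\frac1\rho\sum_k(s_2h_{12k}-s_1h_{21k})^2,\label{Lrho}\\
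\nabla_kw&=-w\,(\lambda_1h_{11k}+\lambda_2h_{22k}),\label{dw}\\
-\Delta_Mw&=w\Big(|h|^2+2\lambda_1\lambda_2\sum_k(h_{12k}h_{21k}-h_{11k}h_{22k})\Big).\label{Lw}
\end{align}
\end{lemma}

\begin{proof}
Extend $\nu_1,\nu_2$ by normal parallel transport along the geodesics issuing from the point. At the point itself, the Weingarten and Codazzi equations and $H=0$ give
\[
\nabla_k\nu_\alpha=-\sum_jh_{\alpha jk}e_j,\qquad
\Delta_M\nu_\alpha=-\sum_\beta\langle h_\alpha,h_\beta\rangle\nu_\beta ,
\]
where $\nu_\alpha$ is differentiated as an $\R^{p+2}$-valued function. Keep $\varepsilon_1,\varepsilon_2$ constant and let $U_{\alpha\beta}=\langle\nu_\alpha,\varepsilon_\beta\rangle$. At the point,
\begin{equation}\label{U}
U=\operatorname{diag}(c_1,c_2),\qquad
\nabla_kU_{\alpha\beta}=-s_\beta h_{\alpha\beta k},\qquad
\Delta_MU_{\alpha\alpha}=-c_\alpha|h_\alpha|^2 .
\end{equation}
At every nearby point, $U$ has positive determinant and its singular values are the cosines of the Jordan angles there. Hence
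\[
w=U_{11}U_{22}-U_{12}U_{21},\qquad
\rho^2=|U|^2+2\det U=(U_{11}+U_{22})^2+(U_{12}-U_{21})^2 .
\]
This proves smoothness. The product rule and \eqref{U} give \eqref{dw} and \eqref{Lw}. Since $U_{12}-U_{21}$ vanishes at the point, we also have there
\[
\nabla\rho=\nabla\tr U,\qquad
\Delta_M\rho=\Delta_M\tr U+\rho^{-1}|\nabla(U_{12}-U_{21})|^2 .
\]
These are \eqref{drho} and \eqref{Lrho}.
\end{proof}

\section{Main Results}

\subsection{Two algebraic inequalities}

For $\Psi=\rho$ or $\Psi=w$, Lemma~\ref{formulas} gives
\[
\nabla\Psi=\ell_\Psi(h),\qquad-\Delta_M\Psi=Q_\Psi(h).
\]
Here $\ell_\Psi$ is linear and $Q_\Psi$ is quadratic in $h$, and their coefficients depend continuously on $(\lambda_1,\lambda_2)$. It will be enough to show that $Q_\Psi$ is positive definite on the kernel of $\ell_\Psi$. In the next two lemmas, $h$ is any pair of symmetric matrices.

\begin{lemma}\label{sum}
If $\lambda_1\lambda_2^2\le\frac12$, then $Q_\rho$ is positive definite on $\ker\ell_\rho$.
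\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{key}
2s_2^2<c_1\rho .
\end{equation}
If $\lambda_1<1$, this follows from $s_2\le s_1<c_1\le c_2$. If $\lambda_1\ge1$, then $s_1(1+c_1)\ge s_1+c_1^2>1$. Hence
\[
2s_2^2=2\lambda_2^2c_2^2\le\frac{c_1c_2^2}{s_1}<c_1c_2^2(1+c_1)\le c_1(c_2+c_1),
\]
which is \eqref{key}.

Next, $c_2\rho-s_1^2-s_2^2=c_1\rho-2s_2^2>0$. So there is $\kappa<1$ with
\[
2s_2^2\le\kappa c_1\rho,\qquad s_1^2+s_2^2\le\kappa c_2\rho .
\]
For $k\ge2$ it follows that
\[
(s_2h_{12k}-s_1h_{21k})^2\le2s_2^2h_{12k}^2+2s_1^2h_{21k}^2
\le\kappa\rho\,(c_1h_{12k}^2+2c_2h_{21k}^2).
\]
For $k=1$ we use $\ell_\rho(h)=0$, which gives $s_2|h_{121}|\le s_1|h_{112}|=s_2|h_{222}|$. By the Cauchy--Schwarz inequality,
\[
(s_2h_{121}-s_1h_{211})^2\le(s_1^2+s_2^2)(h_{211}^2+h_{222}^2)\le\kappa\rho\,c_2(h_{211}^2+h_{222}^2).
\]
Since $h_2$ is symmetric, $h_{211}^2+h_{222}^2+2\sum_{k\ge2}h_{21k}^2\le|h_2|^2$. Summing over $k$ in \eqref{Lrho}, we obtain
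\[
Q_\rho(h)\ge(1-\kappa)\big(c_1|h_1|^2+c_2|h_2|^2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{product}
If $\lambda_1^2\lambda_2^2<2+2\min\{1,\lambda_2^2\}$, then $Q_w$ is positive definite on $\ker\ell_w$.
\end{lemma}

\begin{proof}
Write $D=\lambda_1\lambda_2$. Choose $\kappa\in(0,1)$ with $D\le2\kappa$ and $D^2\le\kappa^2(2+2\lambda_2^2)$. If $\ell_w(h)=0$, then
\[
-2Dh_{11k}h_{22k}=2\lambda_1^2h_{11k}^2=2\lambda_2^2h_{22k}^2\qquad\text{for each }k .
\]
Keeping only $k=1,2$, we get
\[
-2D\sum_kh_{11k}h_{22k}\ge T:=2\lambda_1^2h_{112}^2+2\lambda_2^2h_{212}^2 .
\]
The remaining products in \eqref{Lw} satisfy
\begin{align*}
2D|h_{121}h_{211}|&\le\kappa\big((2+2\lambda_1^2)h_{112}^2+h_{211}^2\big),\\
2D|h_{122}h_{212}|&\le\kappa\big(h_{122}^2+(2+2\lambda_2^2)h_{212}^2\big),\\
2D|h_{12k}h_{21k}|&\le\kappa\big(2h_{12k}^2+2h_{21k}^2\big)\qquad(k\ge3).
\end{align*}
By the symmetry of $h_1$ and $h_2$, the right-hand sides add up to at most $\kappa(|h|^2+T)$. Hence $Q_w(h)\ge(1-\kappa)\,w|h|^2$.
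\end{proof}

\subsection{Bernstein theorems in codimension 2}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{minimal}, $M$ is minimal. Let $K$ be the closure of the set of values of $(\lambda_1,\lambda_2)$. It is compact because the slope is bounded. Take $\Psi=\rho$ in case (i) and $\Psi=w$ in case (ii). The hypothesis of Lemma~\ref{sum} or of Lemma~\ref{product}, respectively, holds at every point of $K$.

Consider the compact set $K\times\{|h|=1\}$. Its open subsets $\{Q_\Psi+N|\ell_\Psi|^2>0\}$ increase with $N$, and by the lemmas they cover it. So one of them is the whole set, and there are $N,\delta>0$ with
\[
-\Delta_M\Psi+N|\nabla\Psi|^2\ge\delta|A|^2\qquad\text{on }M .
\]
Since $0<\Psi\le2$,
\[
\Delta_Me^{-N\Psi}=Ne^{-N\Psi}\big(-\Delta_M\Psi+N|\nabla\Psi|^2\big)\ge N\delta e^{-2N}|A|^2 .
\]
Proposition~\ref{flat}, applied to a positive multiple of $e^{-N\Psi}$, shows that $f$ is affine.
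\end{proof}

\begin{cor}
Let the graph of a smooth map $f=(f^1,f^2):\R^p\to\R^2$ have parallel mean curvature, with $\Delta_f\le\beta_0<\infty$. Then $f$ is affine in each of the following cases:
\begin{enumerate}
\item[(a)] the second component satisfies $|\nabla f^2|\le(2\beta_0)^{-1/2}$ everywhere;
\item[(b)] $\lambda_1\lambda_2\le\sqrt2$ everywhere;
\item[(c)] $\beta_0<3$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), condition (i) holds because $\lambda_1\le\beta_0$ and $\lambda_2\le|\nabla f^2|$.

For (b) and (c), put $D=\lambda_1\lambda_2$. By compactness, (ii) follows once $D<2$ and $D^2<2+2\lambda_2^2$ on $K$. In case (b) this is clear, since $D=0$ where $\lambda_2=0$. In case (c), $(1+D)^2\le(1+\lambda_1^2)(1+\lambda_2^2)<9$ gives $D<2$. If $D^2\ge2+2\lambda_2^2$ at a point of $K$, then $\lambda_2>0$ and
\[
(1+\lambda_1^2)(1+\lambda_2^2)\ge5+3\lambda_2^2+2\lambda_2^{-2}\ge5+2\sqrt6>9,
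\]
a contradiction.
\end{proof}

\begin{remark}
The argument cannot reach the full statement of Assimos and Jost. Take $\lambda_1=\lambda_2=\lambda$, $h_{123}=h_{132}=1$ and $h_{213}=h_{231}=-1$, with all other entries zero. Both matrices are symmetric and trace-free, and $\ell_w(h)=\ell_\rho(h)=0$. However,
\[
Q_w(h)=c_1^2\,(4-2\lambda^2),\qquad Q_\rho(h)=c_1\,(4-2\lambda^2).
\]
Both values are negative when $\lambda^2>2$, that is, when the slope exceeds $3$. So the pointwise inequality used above fails there for $w$, for $\rho$, and for every function of the two that increases in both.
\end{remark}

\end{document}
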